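\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Mal}{\operatorname{Mal}}
\newcommand{\flow}{\operatorname{Fl}}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the tame/wild dichotomy for stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the random bipartite graph on two copies of $\Z$, in which every vertex prefers neighbours with larger labels. Angel, Holroyd, Hutchcroft and Levy proved that almost surely each stable matching of this graph is either \emph{tame}, with logarithmically long edges, or \emph{wild}, with exponentially long edges, and that the tame ones form a sequence of shifted Mallows permutations. We give a short, self-contained proof. The dichotomy follows by iterating one deterministic implication, which says that a long edge forces a much longer one. The same implication produces cuts shared by all balanced stable matchings that are not wild, and these cuts yield the existence and uniqueness of the tame matchings. No exploration process or coupling estimate is needed.
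\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a link, discovered by Angel, Holroyd, Hutchcroft and Levy \cite{AHHL}, between the stable matchings of Gale and Shapley \cite{GS} and the random permutations of Mallows \cite{Mallows}. For $q\in[0,1)$ and a finite interval $I\subseteq\Z$, the \textbf{Mallows measure} $\Mal_q^I$ weights each permutation $\pi$ of $I$ in proportion to $q^{\inv(\pi)}$, where $\inv(\pi)$ counts the pairs $i<i'$ with $\pi(i)>\pi(i')$. Gnedin and Olshanski \cite{GO} constructed the \textbf{Mallows permutation of $\Z$}, whose law is the weak limit of $\Mal_q^{[-m,m]}$ as $m\to\infty$. Our purpose is to give a simpler proof of the main results of \cite{AHHL}, which describe the stable matchings of a random graph and identify this permutation among them.

Here is the model. Fix $p\in(0,1]$ and put $q=1-p$. At each \textbf{level} $i\in\Z$ there is one male and one female. Each male--female pair is \textbf{compatible} with probability $p$, independently of the other pairs, and the compatible pairs are the edges of a graph $G=K_{\Z,\Z}(p)$. Everyone prefers a higher partner to a lower one, and any partner to none. Given a matching $\sigma$, we write $\sigma(i)$ for the level of the partner of male $i$ and $\sigma^{-1}(j)$ for that of the partner of female $j$, with the value $-\infty$ if there is no partner. Male $i$ and female $j$ \textbf{block} $\sigma$ if they are compatible, $j>\sigma(i)$, and $i>\sigma^{-1}(j)$. A \textbf{stable matching} is a matching that uses only edges of $G$ and that no pair blocks. A matching is \textbf{perfect} if everyone has a partner, and we regard perfect matchings as permutations of $\Z$.

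An edge whose ends are at levels $a<b$ has \textbf{length} $b-a$, and it \textbf{crosses} $t+\half$ for each integer $t\in[a,b)$. If no edge of $\sigma$ crosses $t+\half$, then $\sigma$ has a \textbf{cut} there. If only finitely many do (a condition that does not depend on $t$), then $\sigma$ is \textbf{locally finite}. The \textbf{flow} $\flow(\sigma)$ of a locally finite permutation is the number of edges crossing $t+\half$ whose upper end is female, minus the number whose upper end is male. Equivalently,
\begin{equation}\label{eq:flow}
\flow(\sigma)=\#\bigl\{j\in\sigma((-\infty,t]) : j>-K\bigr\}-(t+K)\qquad\text{for all large }K,
\end{equation}
which shows that the flow does not depend on $t$. A locally finite permutation of flow zero is \textbf{balanced}.

Let $M(\sigma,t+\half)\in[0,\infty]$ be the supremum of the lengths of the edges of $\sigma$ crossing $t+\half$, taken to be zero at a cut, and set
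\[
\gamma(\sigma)=\liminf_{t\to+\infty}\frac{\log M(\sigma,t+\half)}{t}.
\]
The matching $\sigma$ is \textbf{tame} if it is locally finite and $M(\sigma,t+\half)=O(\log|t|)$ as $t\to\pm\infty$. It is \textbf{wild} if $\gamma(\sigma)>0$. The three theorems below are Theorems 2, 3 and 4 of \cite{AHHL}.

\begin{thm}[Dichotomy]\label{thm:dichotomy}
Let $p\in(0,1]$. Almost surely, the following hold for every stable matching $\sigma$ of $G$. If $\sigma$ is locally finite then it is perfect. If $\sigma$ is not tame then it is wild, and indeed $\gamma(\sigma)\ge p^2/24$.
\end{thm}

The explicit rate is a by-product of our proof. That some uniform rate exists is noted in a remark in \cite{AHHL}.

\begin{thm}[The tame matchings]\label{thm:tame}
Let $p\in(0,1]$. Almost surely, $G$ has exactly one tame stable matching $\sigma_n$ of each flow $n\in\Z$, and no other tame stable matchings. Moreover:
\begin{enumerate}[\upshape i.]
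\item The subgraph induced by the males in $(-\infty,m]$ and the females in $(-\infty,m+n]$ has a unique stable matching $\sigma_{n,m}$, and $\sigma_{n,m}\to\sigma_n$ pointwise as $m\to\infty$.
\item The permutation $i\mapsto\sigma_n(i)-n$ has the law of the Mallows permutation of $\Z$ with parameter $q$.
\item We have $\sigma_n\le\sigma_{n+1}$ and $\sigma_n^{-1}\ge\sigma_{n+1}^{-1}$ pointwise. The levels $i$ with $\sigma_n(i)\ne\sigma_{n+1}(i)$ form a strictly increasing sequence $(i_k)_{k\in\Z}$, and $\sigma_{n+1}(i_k)=\sigma_n(i_{k+1})$ for every $k$.
\end{enumerate}
\end{thm}

(In the arXiv version of \cite{AHHL}, the last identity is printed with $k$ and $k+1$ interchanged. The case $p=1$, where $\sigma_n(i)=i+n$, shows that the order above is the correct one.)

\begin{thm}[The wild matchings]\label{thm:wild}
Let $p\in(0,1)$. Almost surely, $G$ has uncountably many stable matchings of each of three kinds: non-perfect; perfect and not locally finite; perfect, locally finite and wild. For each $a\in\Z$, the subgraph induced by the levels in $[a,\infty)$ also has uncountably many wild stable matchings.
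\end{thm}

\medskip
\paragraph{\textbf{About the proofs}}
The proof in \cite{AHHL} treats two regimes by different methods. Matchings whose edges grow at least linearly are shown to be wild by a combinatorial argument \cite[Lemma 15]{AHHL}. The remaining matchings are handled by an exponential bound on the distance needed for two half-line matchings to coalesce \cite[Proposition 7]{AHHL}. That bound rests on an algorithm exploring both matchings at once and on a correlation inequality \cite[Lemma 8]{AHHL}, and it is followed by a union bound over boundary conditions \cite[Lemma 14]{AHHL}.

We show that the second method can be dispensed with. The combinatorial argument does not need an edge that is long compared with its distance from the origin. If an edge crosses $t+\half$ and ends above $t+r$, then, outside an event of probability $O(e^{-\delta r})$, it forces a chain of ever longer edges, and the matching is wild. We use this fact twice. With $r$ of order $\log|t|$, it gives the dichotomy by the Borel--Cantelli lemma. With $r$ constant, it shows that with positive probability \emph{all} balanced stable matchings that are not wild have a cut at $t+\half$. Below a cut a stable matching is unique, so the classification follows. We do not recover the explicit estimates on cuts in \cite[Propositions 5 and 7]{AHHL}, which the three theorems do not require.

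Conditions (R1) and (R2) below, and the idea that they turn long edges into exponentially long ones, are adapted from \cite[Lemma 15]{AHHL}. Hoffman, Levy and Mossel \cite[Section 3]{HLM} found cuts common to all stable matchings in a different model, a finite market with Mallows-distributed preference lists, also by showing that a long edge forces a longer one. Our barriers are analogous to their cutpoints. The elementary facts about half-lines in Section~\ref{sec:tame}, the comparison of consecutive flows, and the construction in Section~\ref{sec:wild} follow \cite{AHHL}, and we include their proofs. The only outside tools we use are Hoeffding's inequality and textbook facts about independent random variables.

\section{Long edges and the dichotomy}\label{sec:dichotomy}

In this section we prove Theorem~\ref{thm:dichotomy}. It is convenient to measure an edge by the position of its upper end. For a locally finite permutation $\sigma$, define the \textbf{overhang} $h(t)=h_\sigma(t)\ge0$ by
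\[
t+h(t)=\max\Bigl(\{t\}\cup\bigl\{\sigma(i),\sigma^{-1}(i): i\le t\bigr\}\Bigr).
\]
Thus $t+h(t)$ is non-decreasing, and it bounds the upper end of every edge crossing $t+\half$. Our first lemma is bookkeeping.

\begin{lemma}\label{lem:overhang}
Let $\sigma$ be a locally finite permutation of $\Z$.
\begin{enumerate}[\upshape i.]
\item $\sigma$ is tame if and only if $h(t)=O(\log|t|)$ as $t\to\pm\infty$.
\item If either $\gamma(\sigma)$ or $\liminf_{t\to+\infty}t^{-1}\log h(t)$ is positive, then the two are equal.
\item For $n\in\Z$, the permutation $\sigma'=\sigma-n$ is locally finite and has flow $\flow(\sigma)-n$. If one of $\sigma,\sigma'$ is tame then so is the other, and if one is wild then $\gamma(\sigma)=\gamma(\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $h(t)\le M(\sigma,t+\half)$. Suppose that $h(a)\le C\log(|a|+2)$ for all $a$. An edge of length $d$ that crosses $t+\half$ and has lower end $a$ satisfies $d\le h(a)\le C\log(|t|+d+2)$, whence $d=O(\log|t|)$. This proves i. Only finitely many edges cross $\half$, so the lower ends of the edges crossing $t+\half$ are bounded below uniformly in $t\ge0$. Hence $M(\sigma,t+\half)\le h(t)+t+O(1)$ for $t\ge0$, which proves ii. Finally, passing from $\sigma$ to $\sigma'$ moves each end of each edge by at most $|n|$. So $\sigma'$ is locally finite and $h_{\sigma'}(t)\le h_\sigma(t+|n|)+2|n|$, and likewise with $\sigma$ and $\sigma'$ exchanged. Now iii follows from i, ii and \eqref{eq:flow}.
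\end{proof}

If we lower the level of every female by $n$, we obtain a graph with the same law as $G$, and a stable matching $\sigma$ becomes $\sigma-n$. By Lemma~\ref{lem:overhang}.iii, this \textbf{re-indexing} reduces almost sure statements about flow $n$ to the balanced case.

We next describe the property of $G$ that drives the proof. Put $\delta=p^2/6$, and fix an integer $\ell\ge1$ such that
\begin{equation}\label{eq:ell}
e^{\delta r}\ge5r\qquad\text{for all }r\ge\ell.
\end{equation}
For integers $t$ and $r\ge\ell$, let $W=\Z\cap(t+r,\,t+r+e^{\delta r}]$. We call $(t,r)$ \textbf{regular} if the following hold.
\begin{enumerate}
\item[(R1)] Each individual with level in $W$ is compatible with at least $pr/2$ individuals with levels in $(t,t+r]$.
\item[(R2)] If $A$ is a set of males and $B$ is a set of females, all with levels in $W$, and $|A|,|B|\ge pr/2$, then some member of $A$ is compatible with some member of $B$.
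\end{enumerate}
We call $(t,r)$ \textbf{good} if $(t_j,r_j)$ is regular for every $j\ge0$, where
\[
t_0=t,\qquad r_j=2^jr,\qquad t_{j+1}=t_j+r_j.
\]
Finally, a permutation of $\Z$ is \textbf{unblocked} if no pair blocks it. We do not insist that its own edges lie in $G$; this freedom will be useful in Section~\ref{sec:tame}.

\begin{lemma}\label{lem:good}
For all $t\in\Z$ and $r\ge\ell$, the probability that $(t,r)$ is not good is at most $4e^{-\delta r}<1$.
\end{lemma}

\begin{lemma}\label{lem:growth}
Let $(t,r)$ be good, and let $\sigma$ be an unblocked balanced permutation with $h(t)>r$. Then $\gamma(\sigma)\ge\delta/4$.
\end{lemma}

We deduce the dichotomy first and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Almost surely, everyone is compatible with individuals of arbitrarily low level. If a stable matching leaves someone at level $t$ unmatched, then each of the infinitely many lower individuals compatible with that person has a partner above level $t$. So locally finite stable matchings are perfect. A matching that is not locally finite has $M\equiv\infty$, and so $\gamma=\infty$. By re-indexing, it remains to consider balanced stable matchings.

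Let $r(t)=\lceil(2/\delta)\log|t|\rceil$. By Lemma~\ref{lem:good} and Borel--Cantelli, almost surely $(t,r(t))$ is good whenever $|t|$ is large enough. On this event, let $\sigma$ be any balanced stable matching. If $h(t)\le r(t)$ whenever $|t|$ is large enough, then $\sigma$ is tame by Lemma~\ref{lem:overhang}.i. Otherwise $h(t)>r(t)$ for some good pair $(t,r(t))$, and Lemma~\ref{lem:growth} gives $\gamma(\sigma)\ge\delta/4=p^2/24$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By Hoeffding's inequality \cite{Hoeffding}, a binomial variable with parameters $r$ and $p$ is less than $pr/2$ with probability at most $e^{-p^2r/2}=e^{-3\delta r}$. Since $|W|\le e^{\delta r}$, condition (R1) fails with probability at most $2e^{-2\delta r}$. In (R2) it suffices to consider sets of size $s=\lceil pr/2\rceil$. Since $q\le e^{-p}$ and $ps\ge3\delta r$, this condition fails with probability at most
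\[
|W|^{2s}q^{s^2}\le e^{s(2\delta r-ps)}\le e^{-\delta r}.
\]
So $(t,r)$ fails to be regular with probability at most $3e^{-\delta r}$. As $e^{-\delta r}\le1/5$, it fails to be good with probability at most $\sum_{j\ge0}3e^{-\delta2^jr}\le4e^{-\delta r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We first show that, for any regular pair $(t,r)$,
\begin{equation}\label{eq:step}
h(t)>r\quad\Longrightarrow\quad h(t+r)>e^{\delta r}.
\end{equation}
Suppose instead that $h(t)>r$ and $h(t+r)\le e^{\delta r}$. Let $A$ be the set of males, and $B$ the set of females, who are the upper ends of edges crossing $t+r+\half$. All their levels lie in $W$, and $|A|=|B|$ because $\sigma$ is balanced.

Since $h(t)>r$, some member $w$ of $A\cup B$ has a partner at level at most $t$. By symmetry we may assume that $w$ is female. By (R1), she is compatible with at least $pr/2$ males in $(t,t+r]$, and she prefers each of them to her partner. Each of these males must therefore be matched to a female higher than $w$, and this female belongs to $B$. Thus $|A|=|B|\ge pr/2$, and by (R2) some male in $A$ is compatible with some female in $B$. Both are above level $t+r$ and neither of their partners is, so they block $\sigma$. This contradiction proves \eqref{eq:step}.

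Now let $(t,r)$ be good, with $h(t)>r$. By \eqref{eq:step}, \eqref{eq:ell} and induction, $h(t_{j+1})>e^{\delta r_j}\ge r_{j+1}$ for every $j\ge0$. If $t_{j+1}\le u<t_{j+2}$, then $u-t_{j+1}<2r_j$ and $u-t<4r_j$. Since $u+h(u)$ is non-decreasing,
\[
h(u)\ge h(t_{j+1})-2r_j\ge\half e^{\delta r_j}\ge\half e^{\delta(u-t)/4}.
\]
Lemma~\ref{lem:overhang}.ii completes the proof.
\end{proof}

\section{Barriers and the tame stable matchings}\label{sec:tame}

We now prove Theorem~\ref{thm:tame}, beginning with the standard description of stable matchings of half-lines (cf.\ \cite[Proposition 1]{AHHL}). Consider the subgraph induced by the males in $(-\infty,m]$ and the females in $(-\infty,m+n]$. Let the males choose in decreasing order of level, each taking the highest compatible female who is still free. The resulting matching $\sigma_{n,m}$ is stable, since any compatible female whom a male prefers to his partner was taken by a higher male. It is the only stable matching: in any other, the highest male with a different partner would form a blocking pair with the female he takes in $\sigma_{n,m}$. Almost surely it is perfect, since, as in the proof of Theorem~\ref{thm:dichotomy}, an unmatched individual would need infinitely many others above them.

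Call $t$ a \textbf{barrier} if $(t,\ell)$ is good and every male in $(t,t+\ell]$ is compatible with every female in $(t,t+\ell]$.

\begin{lemma}\label{lem:barrier}
If $t$ is a barrier, then every unblocked balanced permutation that is not wild has a cut at $t+\half$. Each $t$ is a barrier with the same positive probability, and almost surely the set of barriers is unbounded above.
\end{lemma}

\begin{proof}
Such a permutation has $h(t)\le\ell$ by Lemma~\ref{lem:growth}. If any edge crosses $t+\half$, then by balance there are both a male and a female in $(t,t+\ell]$ whose partners have levels at most $t$. These two are compatible, so they block, which is impossible.

Whether $(t,\ell)$ is good depends only on pairs with both levels above $t$ and at least one level above $t+\ell$. So $t$ is a barrier with probability $\beta=p^{\ell^2}\,\P((0,\ell)\text{ is good})$, which is positive by Lemma~\ref{lem:good}. The event that there are arbitrarily high barriers has probability at least $\beta$. For every $k$ it is determined by the pairs with both levels above $k$, so it has probability one by Kolmogorov's zero--one law.
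\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Tame stable matchings are perfect by Theorem~\ref{thm:dichotomy}, so each has a flow. By re-indexing, we may take $n=0$ for everything except part iii.

\smallskip\noindent\emph{Existence, uniqueness and part i.}
Extend $\sigma_{0,m}$ to a permutation $\tau_m$ of $\Z$ by setting $\tau_m(i)=i$ for $i>m$. This permutation is balanced and is not wild. It is also unblocked, since an individual above level $m$ who prefers someone to their partner is not preferred in return. By Lemma~\ref{lem:barrier}, $\tau_m$ has a cut at $t+\half$ for every barrier $t$. Uniqueness on half-lines then gives
\begin{equation}\label{eq:agree}
\tau_m=\tau_t\text{ on }(-\infty,t]\qquad\text{whenever $t$ is a barrier and }m\ge t.
\end{equation}
As there are arbitrarily high barriers, $\tau_m$ converges pointwise to a permutation $\sigma_0$ that agrees with $\tau_t$ on $(-\infty,t]$ for every barrier $t$. It is a stable matching of $G$, because any given male and female lie below some barrier. It has arbitrarily high cuts, so it is balanced and not wild, and hence it is tame by Theorem~\ref{thm:dichotomy}. Any tame balanced stable matching likewise has a cut at $t+\half$ for each barrier $t$, so it agrees with $\tau_t$ on $(-\infty,t]$, and therefore equals $\sigma_0$.

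\smallskip\noindent\emph{Part ii.}
Let $\pi$ be a permutation of $[-m,m]$. When the males choose in order, the outcome on $[-m,m]$ is $\pi$ exactly when male $i$ is compatible with female $\pi(i)$ for each $i$, and male $i'$ is incompatible with female $\pi(i)$ whenever $i<i'$ and $\pi(i)>\pi(i')$. This has probability $p^{2m+1}q^{\inv(\pi)}$. So, given the event $D_m$ that $\tau_m$ has a cut at $-m-\half$, the restriction of $\tau_m$ to $[-m,m]$ has law $\Mal_q^{[-m,m]}$.

Let $C_t$ be the event that $\sigma_0$ has a cut at $t+\half$, so that $\P(C_t)=\P(C_0)\ge\beta>0$. Raising all levels by $m+1$ and using \eqref{eq:agree}, we see that
\[
\P(D_m\triangle C_{-m-1})=\P\bigl(\{\tau_{2m+1}\text{ has a cut at }\half\}\triangle C_0\bigr)\longrightarrow0.
\]
Let $F$ be a set of permutations defined by prescribing finitely many values. Since $\tau_m\to\sigma_0$, we obtain
\[
\Mal_q^{[-m,m]}(F)=\P(\tau_m\in F\mid D_m)=\P(\sigma_0\in F\mid C_{-m-1})+o(1).
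\]
The edges of $G$ are i.i.d., so translation of the levels is mixing: a fixed event is asymptotically independent of distant translates of another. The events $C_t$ are the translates of $C_0$, so the right side tends to $\P(\sigma_0\in F)$, as required.

\smallskip\noindent\emph{Part iii.}
Construct $\sigma_{n,m}$ and $\sigma_{n+1,m}$ side by side. Before each male's turn, the free females in the second construction are those in the first together with one extra female $x$, who is initially at level $m+n+1$. Indeed, either the male makes the same choice in both, or he takes $x$ in the second and some $y<x$ in the first, after which $y$ is the extra female. It follows that $\sigma_{n,m}\le\sigma_{n+1,m}$, and that $\sigma_{n+1,m}(i)=\sigma_{n,m}(i')$ whenever $i<i'$ are consecutive levels at which the two matchings disagree. By part i, both properties pass to $\sigma_n$ and $\sigma_{n+1}$.

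If these two permutations agreed on $(-\infty,t]$ or on $(t,\infty)$, they would map $(-\infty,t]$ to the same set, and so have the same flow by \eqref{eq:flow}. Their disagreements therefore form a bi-infinite sequence $(i_k)_{k\in\Z}$. Finally, a female whose partner changes is matched to $i_{k+1}$ in $\sigma_n$ and to $i_k$ in $\sigma_{n+1}$ for some $k$, so $\sigma_n^{-1}\ge\sigma_{n+1}^{-1}$.
\end{proof}

\section{Construction of wild stable matchings}\label{sec:wild}

For completeness we finish with the construction from \cite[Section 5]{AHHL}.

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Since $0<p<1$, the following holds almost surely. For each individual $x$ and each finite set $S$ of other individuals of the same sex, there are arbitrarily high individuals compatible with $x$ and with no member of $S$.

Enumerate a set $X$ of individuals that includes everyone of non-negative level. Repeatedly take the first unmatched $x\in X$ and give it a compatible partner $y$, where $y$ has non-negative level, is higher than everyone matched so far, and is incompatible with everyone matched so far. There are infinitely many options at each of infinitely many stages, so we obtain uncountably many perfect matchings of $X$. No two members of $X$ block such a matching: if the couple $\{x,y\}$ was formed after some other couple, then $x$ prefers $y$ to the member of that couple of the same sex as $y$, and $y$ is incompatible with the remaining member. Note also that every couple has a member of non-negative level.

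If $X$ consists of everyone except the females of negative level, then every male prefers his partner to all the unmatched females. This gives stable matchings that are not perfect. If $X$ consists of everyone, we get perfect stable matchings in which infinitely many edges cross $-\half$.

Finally, let $X$ consist of the individuals of non-negative level, and match the rest by $\sigma_{0,-1}$. No member of $X$ prefers anyone outside $X$ to their partner, so we get balanced stable matchings of $G$ with a cut at $-\half$. By Theorems~\ref{thm:dichotomy} and~\ref{thm:tame}, all but at most one of them are wild. Their restrictions to $X$ prove the last assertion of the theorem for $a=0$, and translation gives it for all $a$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHHL}
O.~Angel, A.~E. Holroyd, T.~Hutchcroft and A.~Levy,
\emph{Mallows permutations as stable matchings},
Canad. J. Math. \textbf{73} (2021). Statement numbers refer to arXiv:1802.07142, version dated 4 June 2018.

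\bibitem{GS}
D.~Gale and L.~S. Shapley,
\emph{College admissions and the stability of marriage},
Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{GO}
A.~Gnedin and G.~Olshanski,
\emph{The two-sided infinite extension of the Mallows model for random permutations},
Adv. in Appl. Math. \textbf{48} (2012), 615--639.

\bibitem{Hoeffding}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HLM}
C.~Hoffman, A.~Levy and E.~Mossel,
\emph{Stable matchings with correlated preferences},
arXiv:2312.14813.

\bibitem{Mallows}
C.~L. Mallows,
\emph{Non-null ranking models. I},
Biometrika \textbf{44} (1957), 114--130.

\end{thebibliography}

\end{document}
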